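# A Short Proof of the Computation–Communication Tradeoff for Distributed Linearly Separable Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A master must obtain $K_c$ random linear combinations of $K$ messages from any $N_r$ out of $N$ workers, each of which can compute only some of the messages. Wan, Sun, Ji and Caire determined the minimum communication cost under the cyclic assignment, exactly or within a factor of 2, when $N\le 40$ and the parameters satisfy a further inequality. Huang et al. extended the result to all parameters with $N\le 60$. Both proofs rely on a computer check of decodability. We give a short proof that uses no computer and holds for all system parameters, over every sufficiently large finite field. The proof is an induction on $N_r$: taking partial sums of a parity check on the workers' answers turns a scheme for $N_r$ responding workers into a scheme for $N_r+1$.

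## I. Introduction

Coding allows a distributed computing system to ignore slow workers, called stragglers, and to trade computation at the workers for communication to the master. Distributed linearly separable computation, formulated in [2], models this tradeoff when the master wants several linear combinations of the partial results. The case of one combination is gradient coding [4], [5].

Wan, Sun, Ji and Caire [1] studied an arbitrary number of combinations together with an arbitrary computation cost. They proved a converse bound under the cyclic assignment, and gave a scheme that meets it, exactly or within a factor of 2, in a restricted parameter range. Huang et al. [3] enlarged the range by interference alignment. In both works, the difficulty is to show that the determinants needed for decoding are not identically zero. This is checked numerically for bounded $N$ and conjectured in general. More recent works treat other versions of the problem, with heterogeneous assignments [8] or worst-case demands [9].

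### Contributions

- We prove the achievability theorem of [1], and hence its optimality theorem, without either of their restrictions on $N$. This establishes the communication cost conjectured in [1] and [3]. Our scheme is different from theirs, and we make no claim about their particular determinants.
- The new ingredient is an induction step (Lemma 2) that removes $K/N$ datasets from every worker, at the price of waiting for one more worker. It reduces the problem to the case where the master downloads nothing beyond its demand, which is settled by a Vandermonde matrix (Lemma 1).

The only external result used is the Schwartz–Zippel lemma.

### Paper Organization

Section II gives the model and reviews the earlier schemes. Section III states the results. Sections IV and V prove the converse and achievability bounds, and Section VI concludes. The base case of the induction is proved in the Appendix.

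### Notation Convention

We write $[n]=\{1,\dots,n\}$. The matrices $[\mathbf A,\mathbf B]$ and $[\mathbf A;\mathbf B]$ are the horizontal and vertical concatenations, $\mathbf I_n$ is the $n\times n$ identity, and $\otimes$ is the Kronecker product. Indices of workers and of groups of datasets are taken modulo $N$.

## II. System Model

### A. Problem formulation

The $(K,N,N_r,K_c,m)$ problem of [1] has $N_r\in[N]$, $K_c\in[K]$ and $m\in[N_r]$, with $N$ dividing $K$. Put
$$p=K/N,\qquad u=\lceil K_c/p\rceil .$$
Each dataset $D_k$ determines a message $W_k$, a row of $L$ symbols of $\mathbb F_q$. All message symbols are independent and uniform. The master wants $\mathbf F[W_1;\dots;W_K]$. The $K_c\times K$ demand matrix $\mathbf F$ is uniformly random, independent of the messages, and known to everyone.

*Data assignment phase.* Each worker receives at most $p(N-N_r+m)$ datasets. For $k\in[N]$, call $\{D_k,D_{k+N},\dots,D_{k+(p-1)N}\}$ *group $k$*. The *cyclic assignment* gives worker $n$ the groups $n,\dots,n+N-N_r+m-1$. Equivalently,
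$$\text{group $k$ is missing exactly at workers } k+1,\dots,k+N_r-m. \tag{1}$$

*Computing phase.* Worker $n$ sends a string $X_n$ of $T_n$ symbols, which is a function of $\mathbf F$ and of the messages of its own datasets.

*Decoding phase.* For each set $\mathcal A$ of $N_r$ workers, the master estimates its demand from $\mathbf F$ and $(X_n)_{n\in\mathcal A}$. Let $\varepsilon$ be the largest error probability over these sets.

The communication cost is $R=\max_{\mathcal A}\sum_{n\in\mathcal A}T_n/L$. It is achievable if $\lim_{q\to\infty}\lim_{L\to\infty}\varepsilon=0$. The minimum achievable cost is denoted by $R^\star$, and by $R^\star_{\rm cyc}$ under the cyclic assignment. As in [1]–[3], we assume that messages can be cut into equal parts. Otherwise, zero padding changes the cost by $O(1/L)$.

### B. Review of the existing results

The schemes in [1]–[3], [5] enlarge the demand by *virtual* linear combinations, which the master decodes and discards. Each worker sends combinations of the enlarged demand in which its missing messages cancel. For $m=1$, [2] obtains these combinations from the left null space of the missing columns.

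For general $m$, [1] solves simultaneously for the virtual demands and the workers' coefficients. It obtains the cost (3) below provided that
$$40\ \ge\ N\ \ge\ \frac{m+u-1}{u}+u(N_r-m-u+1). \tag{2}$$
The lower bound on $N$ comes from the construction, and the upper bound from the computer check. In [3], the same cost is verified numerically for $N\le60$. It is also proved there in two special cases: when $K_c\ge p(N_r-m+1)$, and when $N=N_r$ is divisible by $m+K_c-1$.

We keep the framework of virtual demands, but add them one block at a time. Like the earlier works, we use the following fact.

**Schwartz–Zippel lemma** [10]–[12]. *A nonzero polynomial over $\mathbb F_q$ of total degree at most $D$ vanishes at a uniformly random point with probability at most $D/q$.*

## III. Main Results

The converse bound is due to [1]. We include its proof to keep the paper self-contained.

**Theorem 1** ([1]). *We have $R^\star_{\rm cyc}\ge R^\star\ge K_c$. If $K_c\le p(N_r-m+1)$, then also*
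$$R^\star_{\rm cyc}\ge \frac{N_rK_c}{m+u-1}.$$

The main theorem is [1, Theorem 2] with hypothesis (2) removed.

**Theorem 2.** *For every $(K,N,N_r,K_c,m)$ problem, the following cost is achievable under the cyclic assignment:*
$$
R_{\rm ach}=\begin{cases}
\dfrac{N_rK_c}{m}, & K_c\le p,\\[2mm]
\dfrac{N_r\,pu}{m+u-1}, & p\le K_c\le p(N_r-m+1),\\[2mm]
K_c, & K_c\ge p(N_r-m+1).
\end{cases} \tag{3}
$$
*For every prime power $q>K^2N2^N$, the error probability is at most $K^2N2^N/q$.*

Comparing the two theorems, and using $pu<K_c+p\le 2K_c$ when $K_c\ge p$, gives [1, Theorem 3] for all parameters.

**Theorem 3.** *For every $(K,N,N_r,K_c,m)$ problem:*

- *if $K=N$ or $K_c\le p$, then $R^\star_{\rm cyc}=R_{\rm ach}$;*
- *if $p<K_c<p(N_r-m+1)$, then $R_{\rm ach}\ge R^\star_{\rm cyc}\ge \frac{K_c}{pu}R_{\rm ach}\ge \frac12R_{\rm ach}$;*
- *if $K_c\ge p(N_r-m+1)$, then $R^\star=R^\star_{\rm cyc}=R_{\rm ach}=K_c$.*

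## IV. Proof of Theorem 1

We follow the argument of [1]. Let $\mathcal A$ be a set of $N_r$ workers and $\mathcal B$ a set of at least $K_c$ datasets. Suppose that $\mathcal J\subseteq\mathcal A$ contains every worker of $\mathcal A$ that holds a dataset of $\mathcal B$.

With probability at least $1-K_c/q$, the columns of $\mathbf F$ indexed by $\mathcal B$ have rank $K_c$. Condition on such an $\mathbf F$ and on the messages outside $\mathcal B$. The demand is then uniform on $q^{K_cL}$ values, whereas the master's estimate takes at most $q^{\sum_{j\in\mathcal J}T_j}$ values. So decoding succeeds with probability at most $(K_c+1)/q$ unless
$$\sum_{j\in\mathcal J}T_j\ge K_cL. \tag{4}$$
Taking $\mathcal J=\mathcal A$ gives $R^\star\ge K_c$.

Now assume the cyclic assignment and $u\le N_r-m+1$. Take $\mathcal A=\{n,\dots,n+N_r-1\}$, and let $\mathcal B$ be the union of the $u$ groups $n+m-1,\dots,n+m+u-2$. By (1), we may take $\mathcal J=\{n,\dots,n+m+u-2\}$. Summing (4) over $n\in[N]$ gives
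$$(m+u-1)\sum_{j\in[N]}T_j\ge NK_cL.$$
The $N_r$ longest answers account for at least a fraction $N_r/N$ of $\sum_jT_j$, and the second bound follows. $\blacksquare$

## V. Proof of Theorem 2

We first show the idea on the parameters that [1] singles out as its simplest open case. The general proof does not depend on this example.

**Example 1.** Let $K=N=N_r=5$ and $K_c=m=2$, so worker $n$ holds $D_n$ and $D_{n+1}$. Work over $\mathbb F_5$, with the demands $\sum_kW_k$ and $\sum_k kW_k$. Cut each $W_k$ into three parts $W_{k,1},W_{k,2},W_{k,3}$, and define
$$\Phi^0_k(x)=(x-k-1)\,[\,W_{k,1}+xW_{k,2}\,;\ W_{k,2}+xW_{k,3}\,].$$
Then $\sum_k\Phi^0_k=[Y_1+xY_2;\,Y_2+xY_3]$, where $Y_j=\sum_k(x-k-1)W_{k,j}$. This pair determines $Y_1-x^2Y_3$. Since each $Y_j$ has degree at most one, it determines all the $Y_j$, and hence the demand.

If worker $n$ sent $\sum_k\Phi^0_k(n)$, any three answers would suffice. However, this answer cancels only $W_{n-1}$. To cancel more messages, we take partial sums. For $i=1,2$, let $\Phi^i_k$ be the polynomial of degree at most $i+2$ with
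$$\Phi_k^i(x+1)-\Phi_k^i(x)=\Phi_k^{i-1}(x),\qquad \Phi_k^i(k+1)=0 .$$
Each summation extends the run of zeros by one, so $\Phi_k^2$ vanishes at $k+1,k+2,k+3$. Worker $n$ can therefore send $\sum_k\Phi_k^2(n)$. The five answers determine $\sum_k\Phi^2_k$, whose second difference is $\sum_k\Phi^0_k$. The cost is $10/3$, as in (3). $\square$

For the general case, choose integers $c$ and $d_0$ according to the regime of (3):

| Regime | $c$ | $d_0$ |
|---|---|---|
| $K_c\le p$ | $K_c$ | $0$ |
| $p\le K_c\le p(N_r-m+1)$ | $pu$ | $u-1$ |
| $K_c\ge p(N_r-m+1)$ | $K_c$ | $N_r-m$ |

Put $r=m+d_0$. In every regime we have $R_{\rm ach}=N_rc/r$, $c\le K$, and
$$d_0<r\le N_r,\qquad\text{and either } d_0=0 \text{ or } c\ge p(d_0+1). \tag{5}$$

If $c>K_c$, append $c-K_c$ uniformly random rows to $\mathbf F$. This needs no shared randomness, because for each original demand we may fix a completion with the smallest error probability. From now on, $\mathbf F$ is a uniform $c\times K$ matrix and $q>K^2N2^N$.

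*Data assignment phase.* We use the cyclic assignment.

*Computing phase.* Let $\mathbf F_k$ be the $c\times p$ submatrix of $\mathbf F$ belonging to group $k$. Cut every message into $r$ equal parts. Let $\mathbf W_k$ be the $pr\times (L/r)$ matrix that lists the first parts of the messages in group $k$, then their second parts, and so on. The demand becomes $\sum_{k\in[N]}(\mathbf I_r\otimes\mathbf F_k)\mathbf W_k$.

**Definition.** For $d\ge0$ and $r\le h\le N$, a *$(d,h)$-code* for $\mathbf F$ consists of $c\times ch$ matrices $\mathbf S_1,\dots,\mathbf S_N$ and $ch\times pr$ matrices $\mathbf G_1,\dots,\mathbf G_N$ such that:

- **(C1)** the first $cr$ rows of $\mathbf G_k$ form $\mathbf I_r\otimes \mathbf F_k$;
- **(C2)** $\mathbf S_n\mathbf G_k=\mathbf 0$ for $n=k+1,\dots,k+d$;
- **(C3)** for every set $\mathcal A$ of $h$ workers, the square matrix $\mathbf S_{\mathcal A}$ obtained by stacking the $\mathbf S_n$, $n\in\mathcal A$, is invertible.

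Given such a code, worker $n$ sends
$$X_n=\mathbf S_n\sum_{k\in[N]}\mathbf G_k\mathbf W_k. \tag{6}$$
Thus $d$ is the number of groups that a worker can do without, and $h$ is the number of answers that the master waits for. We construct an $(N_r-m,N_r)$-code in two steps.

*Step 1: a code with no virtual demands.*

**Lemma 1.** *With probability at least $1-c^2r2^N/q$, the matrix $\mathbf F$ has a $(d_0,r)$-code.*

The proof is in the Appendix.

*Step 2: raising $d$ and $h$ together.*

**Lemma 2.** *If $\mathbf F$ has a $(d,h)$-code and $h<N$, then it has a $(d+1,h+1)$-code.*

*Proof.* Let $\mathcal H$ be the vector space of *parity checks* of the given code, that is, of tuples $(\mathbf H_1,\dots,\mathbf H_N)$ of $c\times c$ matrices with
$$\sum_{n\in[N]}\mathbf H_n\mathbf S_n=\mathbf 0. \tag{7}$$
For such a tuple, form the partial sums $\mathbf P_n=\sum_{i=1}^{n-1}\mathbf H_i\mathbf S_i$ for $n\in[N]$. By (7), the identity $\mathbf P_{n+1}-\mathbf P_n=\mathbf H_n\mathbf S_n$ holds all the way around the cycle, including at $n=N$. Define
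$$\mathbf S'_n=[\mathbf P_n,\ \mathbf I_c],\qquad \mathbf G'_k=[\mathbf G_k;\ -\mathbf P_{k+1}\mathbf G_k].$$
Condition (C1) is inherited. Condition (C2) holds because, for $n=k+1,\dots,k+d+1$,
$$\mathbf S'_n\mathbf G'_k=(\mathbf P_n-\mathbf P_{k+1})\mathbf G_k=\sum_{i=k+1}^{n-1}\mathbf H_i\mathbf S_i\mathbf G_k=\mathbf 0 .$$

It remains to choose the parity check so that (C3) holds. Fix $\mathcal A=\{n_1<\dots<n_{h+1}\}\subseteq[N]$. Subtracting consecutive block rows shows that $\det\mathbf S'_{\mathcal A}=\pm\det\boldsymbol\Delta_{\mathcal A}$, where
$$\boldsymbol\Delta_{\mathcal A}=[\mathbf P_{n_2}-\mathbf P_{n_1};\ \dots;\ \mathbf P_{n_{h+1}}-\mathbf P_{n_h}].$$

Consider the parity check supported on $\mathcal A$ with $\mathbf H_{n_{h+1}}=\mathbf I_c$. It exists because $\mathbf S_{\{n_1,\dots,n_h\}}$ is invertible. For this check,
$$\boldsymbol\Delta_{\mathcal A}=\operatorname{diag}(\mathbf H_{n_1},\dots,\mathbf H_{n_h})\,\mathbf S_{\{n_1,\dots,n_h\}}.$$
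Suppose that $\mathbf v\mathbf H_{n_j}=\mathbf 0$ for a row vector $\mathbf v$ and some $j\in[h]$. Then (7) gives $\sum_{n\in\mathcal A\setminus\{n_j\}}(\mathbf v\mathbf H_n)\mathbf S_n=\mathbf 0$. This relation involves only $h$ workers, so by (C3) all its coefficients vanish. In particular, $\mathbf v=\mathbf v\mathbf H_{n_{h+1}}=\mathbf 0$. Hence every $\mathbf H_{n_j}$ is invertible, and so is $\boldsymbol\Delta_{\mathcal A}$.

Therefore, in linear coordinates on $\mathcal H$, each $\det\boldsymbol\Delta_{\mathcal A}$ is a nonzero polynomial of degree at most $ch$. The product over all $\mathcal A$ has degree at most $ch2^N<q$. By the Schwartz–Zippel lemma, some parity check makes this product nonzero, which gives (C3). $\square$

Starting from Lemma 1 and applying Lemma 2 exactly $N_r-r$ times, we obtain a code with $h=N_r$ and $d=d_0+N_r-r=N_r-m$. By (1) and (C2), each worker can compute its answer (6) from its own datasets.

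*Decoding phase.* Given the answers of a set $\mathcal A$ of $N_r$ workers, the master multiplies them by $\mathbf S_{\mathcal A}^{-1}$ and obtains $\sum_k\mathbf G_k\mathbf W_k$. By (C1), the first $cr$ rows are the demand.

*Performance.* Each answer has $cL/r$ symbols, so the cost is $N_rc/r=R_{\rm ach}$. The construction can fail only in Step 1, so $\varepsilon\le c^2r2^N/q\le K^2N2^N/q$. $\blacksquare$

## VI. Conclusions and Future Research Directions

The tradeoff of [1] holds for all system parameters and follows from one induction on the number of responding workers. In particular, the optimal cost under the cyclic assignment is determined whenever $K=N$. Two questions are not settled here. One is the remaining gap when $p<K_c<p(N_r-m+1)$ and $p$ does not divide $K_c$. The other is how small the field can be, since we made no attempt to optimize the bound on $q$.

## Appendix: Proof of Lemma 1

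The lemma is essentially the large-$K_c$ case, for which [3] already has a proof. The direct argument below uses the left null spaces of [2] and the polynomials with prescribed roots of [5], [6]. The idea of contacting more parties and downloading a fraction from each also appears in communication-efficient secret sharing [7].

Write $d=d_0$ and take $\mathbf G_k=\mathbf I_r\otimes\mathbf F_k$, so that (C1) holds. Fix distinct $\alpha_1,\dots,\alpha_N\in\mathbb F_q$. If $d=0$, then (C2) is vacuous and $\mathbf S_n=(1,\alpha_n,\dots,\alpha_n^{r-1})\otimes\mathbf I_c$ satisfies (C3). So assume $d\ge1$. By (5), $z:=c-p(d+1)\ge0$.

*A reference demand.* Let $\mathbf g_k\in\mathbb F_q^{d+1}$ be the column of coefficients of
$$g_k(x)=\prod_{i=k+1}^{k+d}(x-\alpha_i),$$
starting with the constant term. Define a demand $\mathbf F^\circ$ by $\mathbf F^\circ_k=[\mathbf g_k\otimes\mathbf I_p;\ \mathbf 0_{z\times p}]$.

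For any demand $\mathbf F$, let $\mathbf M_n(\mathbf F)=[\mathbf F_{n-d},\dots,\mathbf F_{n-1}]$ collect the columns that worker $n$ must cancel. As $i$ and $k$ run through $n-d,\dots,n-1$, the matrix $(g_k(\alpha_i))$ is triangular, and its diagonal is nonzero because $d<N$. Hence $\mathbf g_{n-d},\dots,\mathbf g_{n-1}$ are independent, and $\mathbf M_n(\mathbf F^\circ)$ has rank $pd$. Its left null space contains the rows of
$$\mathbf U_n=[(1,\alpha_n,\dots,\alpha_n^d)\otimes\mathbf I_p,\ \mathbf 0_{p\times z}]\qquad\text{and}\qquad \mathbf Z=[\mathbf 0_{z\times p(d+1)},\ \mathbf I_z].$$

*Condition (C2).* Fix a matrix $\mathbf Q_n$ such that $[\mathbf M_n(\mathbf F^\circ),\mathbf Q_n]$ is square and invertible. Let $\boldsymbol\Lambda_n(\mathbf F)$ consist of the last $c-pd$ rows of the adjugate of $[\mathbf M_n(\mathbf F),\mathbf Q_n]$. Then $\boldsymbol\Lambda_n(\mathbf F)\mathbf M_n(\mathbf F)=\mathbf 0$ for every $\mathbf F$, and the rows of $\boldsymbol\Lambda_n(\mathbf F^\circ)$ form a basis of the left null space of $\mathbf M_n(\mathbf F^\circ)$. Put
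$$\mathbf S_n=\mathbf B_n\big(\mathbf I_r\otimes\boldsymbol\Lambda_n(\mathbf F)\big),$$
where $\mathbf B_n$ is a $c\times r(c-pd)$ matrix of free variables. Condition (C2) holds identically. The entries of $\mathbf S_n$ are polynomials of degree at most $c$ in the entries of $\mathbf F$ and $\mathbf B_n$.

*Condition (C3).* Fix a set $\mathcal A=\{n_1,\dots,n_r\}$. Let $\mathbf e_1,\dots,\mathbf e_r$ be the unit row vectors of length $r$, indexed modulo $r$. At $\mathbf F=\mathbf F^\circ$, we can choose the $\mathbf B_{n_i}$ so that
$$\mathbf S_{n_i}=[\mathbf e_i\otimes\mathbf U_{n_i};\ \mathbf e_{i+1}\otimes\mathbf U_{n_i};\ \dots;\ \mathbf e_{i+d}\otimes\mathbf U_{n_i};\ \mathbf e_i\otimes\mathbf Z].$$
This matrix has $p(d+1)+z=c$ rows, as required. Since $d<r$, each $\mathbf e_j$ is paired with the matrices $\mathbf U_n$ of $d+1$ distinct workers, and once with $\mathbf Z$. After its rows are permuted, $\mathbf S_{\mathcal A}$ is therefore block diagonal with blocks $\operatorname{diag}(\mathbf V_j\otimes\mathbf I_p,\mathbf I_z)$, $j\in[r]$. Each $\mathbf V_j$ is a Vandermonde matrix on $d+1$ distinct points, so $\mathbf S_{\mathcal A}$ is invertible.

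Thus each $\det\mathbf S_{\mathcal A}$ is a nonzero polynomial of degree at most $c^2r$ in $(\mathbf F,\mathbf B_1,\dots,\mathbf B_N)$. By the Schwartz–Zippel lemma, a uniform choice of these matrices satisfies (C3) for all $\mathcal A$ with probability at least $1-c^2r2^N/q$. At least this fraction of the demands $\mathbf F$ therefore has a $(d,r)$-code. $\blacksquare$
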